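\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6in,textheight=8.5in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\nf}[1]{\mathsf{nf}(#1)}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Autostackability of $F$: a short proof]
{A short proof of the autostackability of Thompson's group~$F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corwin, Golan, Hermiller, Johnson and \v{S}uni\'c proved that Thompson's
group $F$ is autostackable by exhibiting a bounded regular convergent
prefix-rewriting system for it. We give a short proof of their theorem, for
the same system. Termination follows from a single induction and a weight
that is read off a normal form from left to right: $x$ doubles, $x^{-1}$
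halves, and $y^{\pm1}$ adds one.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\em Thompson's group $F$} consists of the increasing piecewise linear
homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with
slopes in $2^{\mathbb Z}$. It has the presentation
\[
F=\langle x_0,x_1,x_2,\dots \mid x_jx_i=x_ix_{j+1} \text{ for } i<j\rangle
\]
(see~\cite{cfp}), and it is generated by $x:=x_0$ and $y:=x_1$. We put
$A:=\{x^{\pm1},y^{\pm1}\}$.

The word problem in $F$ is solvable, and it has long been asked how much of a
solution can be carried out by finite state automata. A recent
preprint~\cite{notaut} announces that $F$ is not automatic, even
asynchronously. This note concerns a property of the same kind that $F$ does
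have.

A set $R\subset A^*\times A^*$ of rules $v\ra v'$ acts on words by the
{\em prefix rewritings} $vz\ra v'z$, where $z\in A^*$. It is a
{\em convergent prefix-rewriting system} for a group $G$ if its rules present
$G$ as a monoid, every sequence of rewritings is finite, and each element of
$G$ is represented by exactly one irreducible word. It is {\em regular} if it
is recognized by a finite state automaton that reads the two sides of a rule
synchronously. It is {\em bounded} if every rule has the form $us\ra ur$ with
$(s,r)$ in some fixed finite set. Following Brittenham, Hermiller and
Holt~\cite{bhh}, a group having a system with all three properties, over some
finite alphabet, is called {\em autostackable}.

Cleary, Hermiller, Stein and Taback~\cite{chst} constructed a combing of $F$
that yields a bounded convergent system, which is not regular. Guba and
Sapir~\cite{gs} found a convergent rewriting system that is neither bounded nor
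regular, but whose irreducible words form a regular language. This language is
the set $\N$ of words over $A$ having no subword of the form
\begin{equation}\label{e:forbidden}
aa^{-1},\qquad y^\epsilon x^iy,\qquad y^\epsilon x^{i+1}y^{-1}
\qquad (a\in A,\ \epsilon=\pm1,\ i\ge1).
\end{equation}
Starting from the Guba--Sapir system, Corwin, Golan, Hermiller, Johnson and
\v{S}uni\'c obtained the following result, of which we give a new proof.

\begin{thm}[{\cite[Theorem~1.1]{cghjs}}]\label{thm:main}
Let $\N_2:=\N\cap A^*y^{\pm1}A^*x^2$, and let $R$ consist of the following
rules, in which $\epsilon=\pm1$:
\begin{align*}
uaa^{-1} &\ra u
  && (u\in A^*,\ a\in A), \tag{R0}\\
uy^\epsilon x^iy &\ra ux^iyx^{-i-1}y^\epsilon x^{i+1}
  && (uy^\epsilon x^i\in\N,\ i\in\{1,2\}), \tag{R1}\\
uy^\epsilon x^iy^{-1} &\ra ux^iy^{-1}x^{1-i}y^\epsilon x^{i-1}
  && (uy^\epsilon x^i\in\N,\ i\in\{2,3\}), \tag{R2}\\
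uxy &\ra uy^{-1}xyx^{-2}yx^2
  && (u\in\N_2), \tag{R3}\\
ux^2y^{-1} &\ra uy^{-1}x^2y^{-1}x^{-1}yx
  && (u\in\N_2). \tag{R4}
\end{align*}
Then $R$ is a bounded regular convergent prefix-rewriting system for $F$.
In particular, $F$ is autostackable.
\end{thm}

The difficulty lies in termination. The proof in~\cite{cghjs}, which is the
only earlier one we know, computes the whole Guba--Sapir derivation across an
edge of the Cayley graph. It does so in both directions, shows that the two
derivations match, and weights the edge by the area of an associated van Kampen
diagram. Weights are then compared by means of tables that record where each
derivation stops and whether it ends in a cancellation.

We keep from~\cite{cghjs} the plan of showing that a rule trades an edge for
lighter edges, the division of the rules into two cases, and the use of
cumulative $x$-exponents. What is new is the weight. It is defined on vertices,
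and right multiplication by $x$ doubles it. As a result, the only estimate
needed is for right multiplication by $y^{-1}$, and this follows from a short
induction. No derivations have to be computed or matched, and no flow function
is needed. Besides the presentation above, the one fact about $F$ that we quote
is that $\N$ is a set of normal forms, which~\cite{cghjs} also takes
from~\cite{gs}.

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:weight} we
define the weight and prove the estimate. Section~\ref{sec:interlude}, which
may be skipped, motivates the definition, and Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and notation}\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The length of a word $w$ is $l(w)$, and $=_F$ denotes equality in $F$. The
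symbols $\epsilon$ and $\delta$ always stand for $\pm1$, and we call $y$ and
$y^{-1}$ the {\em $y$-letters}.

\subsection{Regular languages}\label{subsec:regular}

A pair of words is encoded as a {\em padded word} over $(A\cup\{\$\})^2$ by
extending the shorter one with copies of a new symbol $\$$ and pairing the
letters in order. A set of pairs is regular when its padded words form a
regular language. Regular languages are closed under Boolean operations,
concatenation, homomorphic images, and the quotients
$L\mapsto\{u\mid uw\in L\}$; see~\cite[Chapter~3]{hu}. Since the
words~\eqref{e:forbidden} form a regular language, $\N$ and $\N_2$ are regular.

\subsection{The Guba--Sapir normal forms}\label{subsec:gs}

For $i\ge1$ we have $x_{i+1}=x^{-i}yx^i$, and the relation
$x_{i+1}x_1=x_1x_{i+2}$ says that $y$ commutes with $x^iyx^{-i-1}$. So
$y^\epsilon$ commutes with this element and with its inverse; that is,
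\begin{align}
y^\epsilon x^iy &=_F x^iyx^{-i-1}y^\epsilon x^{i+1} && (i\ge1),
  \label{e:rel1}\\
y^\epsilon x^jy^{-1} &=_F x^jy^{-1}x^{1-j}y^\epsilon x^{j-1} && (j\ge2).
  \label{e:rel2}
\end{align}

\begin{thm}[Guba and Sapir {\cite[Theorem~2]{gs}}]\label{thm:gs}
Each $g\in F$ is represented by exactly one word $\nf{g}$ in $\N$.
\end{thm}

If $\nf{g}=py^\epsilon x^j$ with $j\in\mathbb Z$, we say that $g$ has
{\em tail} $y^\epsilon x^j$ and {\em height} $h(g):=j$. A power of $x$ has no
tail, and its height is $-\infty$. Whenever a notion defined on $F$ is applied
to a word, it refers to the element that the word represents. For instance,
$\N_2=\{u\in\N\mid h(u)\ge2\}$.

The set $\N$ is closed under taking prefixes, and the
list~\eqref{e:forbidden} shows the following.
\begin{itemize}
\item[(N1)] The word $\nf{gx^k}$ is obtained from $\nf{g}$ by adding $k$ to
the exponent of its final, possibly empty, power of $x$.
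\item[(N2)] Let $p\in\N$. Then $py\in\N$ if and only if $h(p)\le0$ and $p$
does not end with $y^{-1}$. Likewise, $py^{-1}\in\N$ if and only if
$h(p)\le1$ and $p$ does not end with $y$.
\end{itemize}
In particular, for $p\in\N$ the condition $py^\epsilon\in\N$ depends only on
$\epsilon$ and the tail of $p$, and it holds whenever $h(p)<0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tails and weights at the endpoints of an edge}\label{sec:weight}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{defn}[Weight]
Let $g\in F$. Start with the number $0$ and read $\nf{g}$ from left to right,
doubling at each $x$, halving at each $x^{-1}$, and adding $1$ at each
$y$-letter. The result is the {\em weight} $W(g)\ge0$.
\end{defn}

By (N1), for all $j\in\mathbb Z$ we have
\begin{align}
W(gx^j)&=2^jW(g) &&\text{for all } g\in F, \label{e:scale}\\
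W(py^\epsilon x^j)&=W(px^j)+2^j &&\text{whenever } py^\epsilon\in\N.
  \label{e:delete}
\end{align}

The assertions about tails in the next lemma can also be read from the formulas
in~\cite[Section~3]{cghjs}. Here they come out of the same induction as the
estimate on weights.

\begin{lem}\label{lem:key}
Let $g\in F$.
\begin{itemize}
\item[(a)] If $h(g)\le1$, then $h(gy^{-1})\le0$ and $W(gy^{-1})\le W(g)+1$.
\item[(b)] If $g$ has tail $y^\epsilon x^j$ with $j\ge2$, then $gy^{-1}$ has
tail $y^\epsilon x^{j-1}$ and $W(gy^{-1})\le W(g)-1$.
\item[(c)] If $g$ has tail $y^\epsilon x^i$ with $i\ge1$, then $gy$ has tail
$y^\epsilon x^{i+1}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We use (N2). If $\nf{g}=py$, then $\nf{gy^{-1}}=p$ has height at most $0$
and weight $W(g)-1$. Otherwise $\nf{gy^{-1}}=\nf{g}y^{-1}$ has height $0$ and
weight $W(g)+1$.

(b) We induct on the number of $y$-letters in $\nf{g}=py^\epsilon x^j$. Let $f$
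be the element represented by $px^j$, and let $q:=\nf{fy^{-1}x^{1-j}}$.
By~\eqref{e:rel2},
\[
gy^{-1}=_F qy^\epsilon x^{j-1}.
\]
If $h(f)\le1$, then (a) applies to $f$, and so $h(q)\le1-j<0$. If $h(f)\ge2$,
then the inductive hypothesis applies to $f$, whose normal form has one
$y$-letter fewer than that of $g$. In this case, if $y^\delta x^k$ is the tail
of $p$, then $f$, $fy^{-1}$ and $q$ have tails $y^\delta x^{k+j}$,
$y^\delta x^{k+j-1}$ and $y^\delta x^k$, respectively.

Thus $q$ either has negative height or has the same tail as $p$. Since
$py^\epsilon\in\N$, (N2) gives $qy^\epsilon\in\N$, and hence
$\nf{gy^{-1}}=qy^\epsilon x^{j-1}$. In both cases we also have
$W(fy^{-1})\le W(f)+1$. Using~\eqref{e:delete} twice,
\[
W(gy^{-1})=W(fy^{-1})+2^{j-1}\le W(f)+1+2^{j-1}=W(g)+1-2^{j-1},
\]
which is at most $W(g)-1$.

(c) Since $h(g)\ge1$, part (a) rules out $h(gy)\le1$. So (b) applies to $gy$,
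and shows that the tail of $g$ is that of $gy$ with one $x$ removed.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interlude: Where the weight comes from}\label{sec:interlude}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Call the sum of the $x$-exponents to the right of a $y$-letter its
{\em level}; these sums are the cumulative $x$-exponents of~\cite{cghjs}. Then
$W(g)$ is the sum of $2^{\text{level}}$ over the $y$-letters of $\nf{g}$. The
weight in~\cite{cghjs} counts only the letters that a certain derivation
reaches, so the point where that derivation stops has to be tracked. Counting
every letter removes this need and gives the scaling law~\eqref{e:scale}.

The critical comparison in the next section is between an element $g$ of height
at least $4$ and the element $gx^{-2}y^{-1}x^2$. For $g=yx^4$, the latter has
normal form $x^2y^{-1}x^{-1}yx^3$. The old letter has dropped from level $4$ to
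level $3$, which saves $8$, while a new letter has appeared at level $2$, which
costs only $4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The system $R$ is convergent, bounded and regular}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{thm:main}. Write each rule as $us\ra ur$, with $u$ as
in the statement. Then $s=_F r$. Indeed, (R0) is free reduction, (R1) and (R2)
are instances of~\eqref{e:rel1} and~\eqref{e:rel2}, and (R3) and (R4) come from
these two relations with $\epsilon=1$, $i=1$ and $j=2$, multiplied on the left
by $y^{-1}$.

\subsection{Termination}

Each word labels a path starting at the identity in the Cayley graph of $F$
over $A$. The edge joining $gy^{-1}$ and $g$ is called the {\em $y$-edge with
head $g$}, and we give it weight $W(g)$, whichever way it is traversed. Thus a
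letter $y$ arrives at the head of its edge, and a letter $y^{-1}$ leaves from
it.

\begin{lem}\label{lem:lighter}
Let $us\ra ur$ be a rule of one of the types {\rm(R1)--(R4)}, and let $g$ be
the head of the last edge of the path $us$. Then $W(g)\ge4$, and every $y$-edge
of the path that starts at $u$ and is labeled $r$ has weight at most $W(g)-1$.
\end{lem}

\begin{proof}
In (R2) and (R4), $\nf{g}$ is $us$ without its last letter. In (R1) and (R3),
$g=_F us$, and Lemma~\ref{lem:key}(c) gives the tail of $g$. So for every type
we can write
\[
\nf{g}=py^\epsilon x^j \qquad\text{with } j\ge2.
\]
Here $j=i+1$ in (R1) and $j=i$ in (R2), with $\epsilon$ as in the rule, while
$j\ge4$ in (R3) and (R4). By~\eqref{e:delete}, $W(g)\ge2^j\ge4$. In particular,
$W(g)/2\le W(g)-1$.

\medskip
\noindent{\bf Case I.} {\em The rule has type {\rm(R1)} or {\rm(R2)}.}

By Lemma~\ref{lem:key}(b), $\nf{gy^{-1}}=qy^\epsilon x^{j-1}$ for some $q$.
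In (R1), the path labeled $r=x^{j-1}yx^{-j}y^\epsilon x^j$ ends at $g$. Tracing
it backward, we see that its second $y$-edge joins $p$ and $py^\epsilon$, and
that its first has head $px^j$. In (R2), the path labeled
$r=x^jy^{-1}x^{1-j}y^\epsilon x^{j-1}$ runs from $p$ to $gy^{-1}$. Its first
$y$-edge has head $px^j$, and its second joins $q$ and $qy^\epsilon$. By
\eqref{e:scale}, \eqref{e:delete} and Lemma~\ref{lem:key}(b), all of these
vertices are light enough:
\begin{gather*}
W(px^j)=W(g)-2^j,\\
W(p)<W(py^\epsilon)=2^{-j}W(g)\le W(g)/2,\\
W(q)<W(qy^\epsilon)=2^{1-j}W(gy^{-1})\le W(g)/2.
\end{gather*}

\medskip
\noindent{\bf Case II.} {\em The rule has type {\rm(R3)} or {\rm(R4)}.}

In (R3), the path labeled $r=y^{-1}xyx^{-2}yx^2$ runs from $gy^{-1}x^{-1}$ to
$g$. In (R4), the path labeled $r=y^{-1}x^2y^{-1}x^{-1}yx$ runs from $gx^{-2}$
to $gy^{-1}$. For either path, the heads of the three $y$-edges are $gx^{-2}$,
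$gy^{-1}x^{-1}$ and $gx^{-2}y^{-1}x^2$, in some order. Since $j\ge4$,
Lemma~\ref{lem:key}(b) applies to both $g$ and $gx^{-2}$. Together
with~\eqref{e:scale} it gives
\begin{gather*}
W(gx^{-2})=W(g)/4,\qquad W(gy^{-1}x^{-1})\le W(g)/2,\\
W(gx^{-2}y^{-1}x^2)\le4\bigl(W(g)/4-1\bigr)=W(g)-4.
\end{gather*}
Each of these is at most $W(g)-1$.
\end{proof}

To pass from edges to words we use a standard numerical form of the multiset
ordering of Dershowitz and Manna~\cite{dm}. For $w\in A^*$ let
\[
P(w):=l(w)+\sum_e 4^{W(e)}\ \ge\ 0,
\]
where $e$ runs over the $y$-edges of the path $w$, counted with multiplicity,
and $W(e)$ is the weight of $e$.

Consider a rewriting $usz\ra urz$. Since $s=_F r$, the parts of the path
labeled $u$ and $z$ do not change. A rule of type (R0) therefore lowers $P$ by
at least $2$. In any other rule, $r$ has at most $10$ letters, of which at most
three are $y$-letters. With $g$ as in Lemma~\ref{lem:lighter}, we obtain
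\[
P(usz)-P(urz)\ \ge\ 4^{W(g)}-3\cdot4^{W(g)-1}-10\ =\ 4^{W(g)-1}-10\ >\ 2.
\]
Hence a sequence of rewritings starting from $w$ has at most $P(w)/2$ steps.

\subsection{Normal forms}

No left side of a rule lies in $\N$, and $\N$ is closed under prefixes, so the
words in $\N$ are irreducible. Conversely, a word outside $\N$ has a prefix
$va\notin\N$ with $v\in\N$ and $a\in A$. By (N1) and (N2) there are three
possibilities, and in each of them $va$ is the left side of a rule:
\begin{itemize}
\item $v$ ends with $a^{-1}$, and (R0) applies;
\item $a=y$ and $h(v)\ge1$, and (R1) applies if $h(v)\le2$, (R3) otherwise;
\item $a=y^{-1}$ and $h(v)\ge2$, and (R2) applies if $h(v)\le3$, (R4)
otherwise.
\end{itemize}
So the set of irreducible words is $\N$, which contains exactly one
representative of each element by Theorem~\ref{thm:gs}. The rules hold in $F$,
and by termination any two words that are equal in $F$ rewrite to the same word
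of $\N$. Thus the rules present $F$ as a monoid, and $R$ is convergent.

\subsection{Boundedness and regularity}

Only finitely many pairs $(s,r)$ occur, so $R$ is bounded. Moreover, $R$ is a
finite union of sets $\{(us,ur)\mid u\in L\}$, where $L$ is one of the regular
languages $A^*$, $\N_2$ and $\{u\mid uy^\epsilon x^i\in\N\}$. The padded words
of such a set are obtained by applying the homomorphism $a\mapsto(a,a)$ to $L$
and appending the padded word of $(s,r)$. By Section~\ref{subsec:regular}, $R$
is regular, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
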